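\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\declaretheorem[numberlike=equation]{theorem}
\declaretheorem[numberlike=equation]{lemma}
\declaretheorem[numberlike=equation]{proposition}
\declaretheorem[numberlike=equation,style=definition]{definition}
\declaretheorem[numberlike=equation,style=remark]{remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\CSP}{\textsf{Max-CSP}}
\newcommand{\SIX}{\mathsf{SIX}}
\newcommand{\VETO}{\mathsf{VETO}}
\newcommand{\EVEN}{\mathsf{EVEN}}
\newcommand{\SYM}{\mathsf{SYM}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\XOR}{\mathsf{XOR}}
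\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}

\title{Approximation Resistance Does Not Imply\\ Strong Approximation Resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare two notions of hardness for Boolean constraint satisfaction problems. A predicate is approximation resistant if it is hard to beat a random assignment on nearly satisfiable instances. It is strongly approximation resistant if it is hard even to differ from a random assignment, in either direction. Khot, Tulsiani, and Worah (STOC 2014) characterized the strong notion under the Unique Games Conjecture, and whether the two notions agree has remained unresolved. We show that they do not, unless $\PP=\NP$. Our smallest example has $6$ variables. A second example, a read-once CNF with a unit clause, is resistant even on satisfiable instances, although on those instances it is easy to violate every constraint. We also give an even example, which shows that restricting to partite instances can destroy the resistance of an even predicate and answers a question of Austrin and Khot. Finally, we give infinitely many symmetric examples, none of which supports a balanced pairwise independent distribution. All our hardness results are $\NP$-hardness results. They build on the noise polynomial that Chou, Golovnev, Shahrasbi, Sudan, and Velusamy (APPROX 2022) used to analyze sketching algorithms for monarchy predicates.
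\end{abstract}

\section{Introduction}
This paper asks whether a constraint satisfaction problem (CSP) on which it is hard to do better than a random assignment must also be one on which it is hard to do worse. We begin by making the question precise.

\paragraph{CSPs:} A predicate is a function $f:\pmo^k\to\{0,1\}$, where the input value $1$ stands for true. An instance $\Psi$ of $\CSP(f)$ is a list of constraints with non-negative rational weights summing to $1$. Each constraint applies $f$ to $k$ literals on distinct variables. We write $\val_\Psi(x)$ for the weight satisfied by an assignment $x$, and $\val_\Psi$ for the maximum over $x$. A uniformly random assignment has expected value $\rho(f)=2^{-k}|f^{-1}(1)|$.

\paragraph{Approximation resistance:} We call $f$ \emph{approximation resistant} if, for every $\eps>0$, it is $\NP$-hard to distinguish $\val_\Psi\geq 1-\eps$ from $\val_\Psi\leq\rho(f)+\eps$. It is resistant \emph{on satisfiable instances} if the first case can be replaced by $\val_\Psi=1$.

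\paragraph{Strong resistance and weak approximability:} We call $f$ \emph{strongly approximation resistant} if, for every $\eps>0$, it is $\NP$-hard to distinguish $\val_\Psi\geq1-\eps$ from the case where $|\val_\Psi(x)-\rho(f)|\leq\eps$ for all $x$. We call $f$ \emph{weakly approximable} if there are $\delta>0$ and a deterministic polynomial time algorithm that, whenever $\val_\Psi\geq 1-\delta$, finds an $x$ with $|\val_\Psi(x)-\rho(f)|\geq\delta$. Strong resistance implies resistance. A weakly approximable predicate is not strongly resistant unless $\PP=\NP$.

\subsection{Motivation and related work}
H{\aa}stad~\cite{Has01} proved that parities and clauses on three or more variables are approximation resistant. Austrin and Mossel~\cite{AM09} proved, under the Unique Games Conjecture (UGC), that so is every predicate whose satisfying assignments support a balanced pairwise independent distribution. Chan~\cite{Cha16} removed the conjecture when the distribution is uniform on a subgroup. Under the UGC, Raghavendra's theorem~\cite{Rag08} equates resistance with the existence of gap instances for a semidefinite program. The search for a criterion stated in terms of the predicate alone led to the following theorem.

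\begin{theorem}[\cite{KTW14}]\label{thm:ktw}
Assume the UGC. If the polytope of first and second moments of distributions on $f^{-1}(1)$ carries a vanishing measure, then $f$ is strongly approximation resistant. Otherwise, on nearly satisfiable instances, one can efficiently find an assignment whose value is bounded away from $\rho(f)$.
\end{theorem}

We will not need the definition of a vanishing measure, only one consequence of it. If such a measure exists, then the degree-$1$ and degree-$2$ parts of $f$ both have mean zero under some distribution on $f^{-1}(1)$.

Theorem~\ref{thm:ktw} characterizes approximation resistance itself exactly if the two notions of resistance agree. They do agree for odd predicates, those with $f(-x)=1-f(x)$, because then $\val_\Psi(-x)=1-\val_\Psi(x)$. An arXiv version of the same paper~\cite{KTW13} asserts that they agree for all predicates. The proceedings version and later work~\cite{ST16,Pot19,HP20} keep the notions apart and use the criterion for the strong one. To our knowledge no separating predicate was known, even conditionally.

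Two other lines of work bear on the question. Austrin and Khot~\cite{AK13} characterized, under the UGC, the even predicates ($f(-x)=f(x)$) that are resistant on \emph{partite} instances, where the $i$th literal of each constraint comes from the $i$th of $k$ disjoint layers of variables. They asked whether the partite restriction makes a difference. Guruswami and Lee~\cite{GL17} studied symmetric predicates, whose value depends only on the number of true literals. They showed that pairwise independence is necessary for resistance if the accepted numbers form an interval or if the predicate is even, and they left the general symmetric case open.

\subsection{Main results}
Our first result answers the question. Let $\SIX(z_1,z_2,y_1,y_2,y_3,y_4)$ accept if $z_1=z_2=1$, or if $z_1\neq z_2$ and $y_1y_2=y_3y_4=z_1$.

\begin{restatable}{theorem}{thmsix}\label{thm:six}
The predicate $\SIX$ is approximation resistant and weakly approximable.
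\end{restatable}

The predicate has no vanishing measure, so the assertion of~\cite{KTW13} is incorrect, barring efficient algorithms for $\NP$. Remark~\ref{rem:gap} gives an unconditional check of this. Adding dummy variables gives examples of every arity $k\geq 6$. There are none for $k\leq3$, where the resistant predicates are those implied by a parity~\cite{Has01,Zwi98}. We do not settle arities $4$ and $5$.

Our second result shows that the separation can be extreme. Consider the read-once formula
\[
\VETO=z_0\wedge\bigwedge_{i=1}^{15}\left(z_i\vee y_{i,1}\vee y_{i,2}\vee y_{i,3}\right).
\]

\begin{restatable}{theorem}{thmveto}\label{thm:veto}
The predicate $\VETO$ is approximation resistant on satisfiable instances. However, on every instance $\Psi$ one can find in polynomial time an assignment of value at most $1-\val_\Psi$.
\end{restatable}

The unit clause is not special. Every satisfiable predicate becomes resistant when it is conjoined with enough disjoint $4$-clauses (Proposition~\ref{prop:any}). The same construction also has an even version,
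\[
\EVEN=[z_0=z_0']\wedge\bigwedge_{i=1}^{3}\left([z_i=z_i']\vee[y_{i,1}y_{i,2}y_{i,3}y_{i,4}=1]\right).
\]

\begin{restatable}{theorem}{thmeven}\label{thm:even}
The even predicate $\EVEN$ is approximation resistant and weakly approximable. On partite instances of value sufficiently close to $1$, one can find in polynomial time an assignment of value at least $\frac32\rho(\EVEN)$.
\end{restatable}

Thus the partite restriction in~\cite{AK13} does make a difference.\footnote{For predicates that are not even, such a difference can be deduced under the UGC from the threshold function of Potechin~\cite{Pot19}, since in a nearly satisfiable partite instance of that function some layer is biased. This argument does not apply to even predicates.}

Our last result concerns symmetric predicates. For odd $k$, let $\SYM_k(x)$ accept if the sum $S=x_1+\dots+x_k$ satisfies $S=-1$ or $7\leq S\leq k-2$.

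\begin{restatable}{theorem}{thmsym}\label{thm:sym}
For every odd $k\geq33$, the predicate $\SYM_k$ is approximation resistant and weakly approximable, and it supports no balanced pairwise independent distribution.
\end{restatable}

So the theorem of Guruswami and Lee for intervals fails for an interval together with one more point.

\paragraph{Comparison to the sketching regime.} Our starting point is the work of Chou, Golovnev, Shahrasbi, Sudan, and Velusamy~\cite{CGSSV22}. They prove that monarchy predicates resist sketching algorithms by studying a univariate polynomial: the acceptance probability of a random sign pattern after independent noise. They bias the president against the citizens so that the linear term cancels. Since monarchy is odd, the polynomial stays below $\rho(f)$ only if it is constant, so they must cancel every other term as well.

We use the same polynomial and the same cancellation, with two changes. First, we show that the polynomial also controls an $\NP$-hardness reduction (Lemma~\ref{lem:pool}). Second, we choose predicates that are not odd, for which the polynomial has a maximum at the origin without being constant. The hard instances then have assignments that are much worse than random, and our predicates are designed so that this cannot be avoided. The separation holds for sketching algorithms too (Proposition~\ref{prop:sketch}).

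Two further ideas come from earlier work. Austrin and H{\aa}stad~\cite{AH13} observed that a correlation between two inputs does not hurt soundness if their Fourier coefficient has the opposite sign. This is the mechanism behind the hardness of $\SIX$. Whether it yields any new predicates was raised in~\cite{AK13}, and the one example in~\cite{AH13} is singled out for study in~\cite{KTW13}. Our algorithmic criterion (Lemma~\ref{lem:cert}) is a two-sided form of a criterion of Hast~\cite{Has05}, whose linear case is used in~\cite{CGSSV22}. It also follows from the necessary conditions in~\cite{KTW14,ST16}, and we prove it only for completeness.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:six} proves Theorem~\ref{thm:six}, Section~\ref{sec:veto} proves Theorems~\ref{thm:veto} and~\ref{thm:even}, and Section~\ref{sec:sym} proves Theorem~\ref{thm:sym}.

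\section{Preliminaries}\label{sec:prelim}
We view an instance $\Psi$ as a probability distribution on tuples of literals. For an assignment $x$, we let $\Psi(x)$ be the distribution of the values that $x$ gives to such a tuple. Our reductions are described by sampling one tuple. The output instance lists all outcomes with their probabilities, and there are always polynomially many outcomes.

\subsection{Known hardness results and algorithms}
Let $\OR_3$ be the disjunction of three inputs, and let $\XOR_r$ accept if the product of its $r$ inputs is $1$.

\begin{theorem}[\cite{Has01}]\label{thm:hastad}
For every $r\geq3$, $\XOR_r$ is approximation resistant. The predicate $\OR_3$ is approximation resistant on satisfiable instances.
\end{theorem}

The Hadamard subgroup is $H=\{(a,b,c,ab,ac,bc,abc):a,b,c\in\pmo\}\subseteq\pmo^7$. It is balanced and pairwise independent, and it has $16$ cosets. We need the following case of Chan's theorem, whose instances are partite.

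\begin{theorem}[\cite{Cha16}]\label{thm:chan}
For every $\eps>0$, given a partite instance $\Phi$ of the predicate ``$y\in H$'', it is $\NP$-hard to distinguish $\val_\Phi\geq1-\eps$ from $\val_\Phi\leq\frac1{16}+\eps$.
\end{theorem}

\begin{theorem}[\cite{AN06}]\label{thm:an}
There are $\kappa\in(0,1]$ and a deterministic polynomial time algorithm that, given a rational $n\times n$ matrix $A$, finds $p,q\in\pmo^n$ with $p^TAq\geq\kappa\max_{p',q'\in\pmo^n}p'^TAq'$.
\end{theorem}

\begin{theorem}[\cite{GW95,MR99}]\label{thm:gw}
For every $\eta>0$ there are $\delta>0$ and a deterministic polynomial time algorithm that, given a weighted system of equations $x_ax_b=\pm1$ of value at least $1-\delta$, finds an assignment of value at least $1-\eta$.
\end{theorem}

\subsection{Fourier analysis and noise polynomials}
We identify $f$ with its multilinear expansion $\sum_T\widehat f(T)\prod_{i\in T}x_i$, and we write $f^{=d}$ for the part of degree $d$. For $\mu\in[-1,1]^k$, the number $f(\mu)$ is the probability that $f$ accepts independent bits with means $\mu_1,\dots,\mu_k$. In particular $f(0)=\rho(f)$.

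The variables of a constraint are distinct, so $\val_\Psi(x)$ is a multilinear polynomial in $x$ with constant term $\rho(f)$. On $\pmo^n$ its part of degree $d$ is
\[
\val_\Psi^{=d}(x)=\E_{y\sim\Psi(x)}\left[f^{=d}(y)\right].
\]

\begin{lemma}\label{lem:coef}
For every $k$ there is $c_k>0$ such that, given an instance $\Psi$ of a $k$-ary predicate $f$ and a vector $u\in\{-1,0,1\}^n$, one can find in polynomial time an $x\in\pmo^n$ with
\[
|\val_\Psi(x)-\rho(f)|\geq c_k\max_{1\leq d\leq k}|\val_\Psi^{=d}(u)|.
\]
\end{lemma}
\begin{proof}
Let $R(t)=\val_\Psi(tu)-\rho(f)=\sum_{d=1}^kt^d\,\val_\Psi^{=d}(u)$. By interpolation, each coefficient of $R$ is a fixed linear combination of $R(0),R(1/k),\dots,R(1)$. Hence one of these points $t$ has $|R(t)|\geq c_k\max_d|\val_\Psi^{=d}(u)|$. The function $|\val_\Psi(\cdot)-\rho(f)|$ is convex in each coordinate. So we can move the coordinates of $tu$ to $\pm1$, one at a time, without decreasing it.
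\end{proof}

\begin{definition}[Noise polynomial]
Let $f(z,y)$ be a predicate with $z\in\pmo^m$ and $y\in\pmo^r$, and let $\cD$ be a distribution on $\pmo^m$ with rational probabilities. The \emph{noise polynomial} is
\[
h_\cD(t)=\E_{s\sim\cD}\left[f(ts,0)\right].
\]
\end{definition}

This is the polynomial of~\cite{CGSSV22} for the product of $\cD$ with the uniform distribution on $y$, written in terms of $t=2p-1$, where $p$ is the probability that the noise leaves a bit unchanged. Note that $h_\cD(0)=\rho(f)$.

\section{A separating predicate on 6 variables}\label{sec:six}
This section proves Theorem~\ref{thm:six}. With $u=y_1y_2$ and $v=y_3y_4$, the definition of $\SIX$ reads
\[
\SIX=\frac{(1+z_1)(1+z_2)}4+\frac{1-z_1z_2}2\cdot\frac{(1+z_1u)(1+z_1v)}4,
\]
and expanding gives
\begin{equation}\label{eq:six}
8\cdot\SIX=3+2(z_1+z_2)+z_1z_2+(z_1-z_2)(u+v)+(1-z_1z_2)uv.
\end{equation}
So $\rho(\SIX)=3/8$, $\SIX^{=1}=(z_1+z_2)/4$, and $\SIX^{=2}=z_1z_2/8$.

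\subsection{Weak approximability from a quadratic certificate}
\begin{lemma}\label{lem:cert}
Suppose that there are $\alpha,\beta\in\mathbb{R}$ with $\alpha f^{=1}(y)+\beta f^{=2}(y)\geq1$ for all $y\in f^{-1}(1)\neq\emptyset$. Then $f$ is weakly approximable. Moreover, $f$ has no vanishing measure and supports no balanced pairwise independent distribution.
\end{lemma}
\begin{proof}
Either object would give a distribution on $f^{-1}(1)$ under which $f^{=1}$ and $f^{=2}$ have mean zero. This contradicts the hypothesis, so the last sentence holds.

Let $K=\max_y|\alpha f^{=1}(y)+\beta f^{=2}(y)|$, and suppose that $\val_\Psi(x^*)\geq1-\delta$, where $\delta\leq1/(2K+2)$. Averaging over the constraints,
\[
\alpha\,\val_\Psi^{=1}(x^*)+\beta\,\val_\Psi^{=2}(x^*)\geq1-\delta-K\delta\geq\tfrac12.
\]
Therefore $|\val_\Psi^{=d}(x^*)|\geq\eta$ for some $d\in\{1,2\}$, where $\eta=1/(2|\alpha|+2|\beta|)$.

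Let $u_0$ be the vector of signs of the coefficients of $\val_\Psi^{=1}$. If $d=1$, then $\val_\Psi^{=1}(u_0)\geq\eta$. Next write $\val_\Psi^{=2}(x)=x^TAx$ with $A$ symmetric. Compute $p,q$ by Theorem~\ref{thm:an}, and put $u_\pm=(p\pm q)/2$. If $d=2$, then
\[
\val_\Psi^{=2}(u_+)-\val_\Psi^{=2}(u_-)=p^TAq\geq\kappa\eta.
\]
Apply Lemma~\ref{lem:coef} to $u_0$, $u_+$ and $u_-$. In either case, one of the three outputs has value at distance at least $c_k\kappa\eta/2$ from $\rho(f)$. Taking $\delta\leq c_k\kappa\eta/2$ completes the proof.
\end{proof}

\subsection{Approximation resistance of \texorpdfstring{$\SIX$}{SIX}}
We write an instance $\Phi$ of $\XOR_3$ as a distribution on tuples $(a,b,c,\sigma)$, each standing for the equation $x_ax_bx_c=\sigma$. We may assume that it is invariant under permuting $a,b,c$.

\begin{lemma}\label{lem:polar}
If $\val_\Phi\leq\frac12+\eps$, then every $q\in\pmo^n$ satisfies $\E_a\big|\E[\sigma q_bq_c\mid a]\big|\leq6\eps$.
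\end{lemma}
\begin{proof}
The form $T(p,q,r)=\E[\sigma p_aq_br_c]$ is symmetric and trilinear. Put $\tau(x)=T(x,x,x)$, so that $\val_\Phi(x)=(1+\tau(x))/2$. Since $\tau$ is odd, $|\tau|\leq2\eps$ on $\pmo^n$. Since $\tau$ is multilinear, the same bound holds on $[-1,1]^n$. Let $p_a$ be the sign of $\E[\sigma q_bq_c\mid a]$. The quantity to be bounded is $T(p,q,q)$, and
\[
3\,T(p,q,q)=4\,\tau\!\left(\frac{q+p}2\right)-4\,\tau\!\left(\frac{q-p}2\right)-\tau(p)\leq18\eps.\qedhere
\]
\end{proof}

\thmsix*
\begin{proof}
No accepted input has $z_1=z_2=-1$. Hence $4\,\SIX^{=1}-8\,\SIX^{=2}=z_1+z_2-z_1z_2=1$ on all accepted inputs, and Lemma~\ref{lem:cert} gives weak approximability.

For resistance we reduce from $\XOR_3$. Fix $\eps>0$ and an integer $M\geq1+1/(4\eps)$. For each variable $x_a$ of $\Phi$, create variables $Y_a$, $Y_a'$ and $Z_{a,1},\dots,Z_{a,M}$. A tuple of $\Psi$ is sampled as follows.
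\begin{enumerate}
\item Sample $a$ from its marginal under $\Phi$.
\item Conditioned on $a$, sample two independent equations $(a,b,c,\sigma)$ and $(a,b',c',\sigma')$.
\item Pick distinct $i,j\in\{1,\dots,M\}$ uniformly, and output
$(Z_{a,i},\,-Z_{a,j},\,\sigma Y_b,\,Y_c,\,\sigma'Y'_{b'},\,Y'_{c'})$.
\end{enumerate}

Suppose that $\val_\Phi(x)\geq1-\eps$, and give every copy of $x_a$ the value $x_a$. Then $z_1\neq z_2$ always. If both equations hold, then $u=v=z_1$. So $\val_\Psi\geq1-2\eps$.

Now suppose that $\val_\Phi\leq\frac12+\eps$, and fix any assignment to $\Psi$. Let $t_a$ be the average of $Z_{a,1},\dots,Z_{a,M}$. Conditioned on $a$, the pair $(z_1,z_2)$ and the bits $u$ and $v$ are independent, and
\[
\E[z_1+z_2\mid a]=0,\qquad\E[z_1z_2\mid a]=\frac{1-Mt_a^2}{M-1}\leq\frac1{M-1}\leq4\eps.
\]
Put $U_a=\E[u\mid a]$ and $V_a=\E[v\mid a]$. Lemma~\ref{lem:polar} gives $\E|U_a|\leq6\eps$ and $\E|V_a|\leq6\eps$. By~\eqref{eq:six}, the assignment has value at most
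\[
\frac18\Big(3+4\eps+\E_a\big[2|U_a|+2|V_a|+2|U_aV_a|\big]\Big)\leq\frac38+5\eps.
\]
The result follows from Theorem~\ref{thm:hastad}.
\end{proof}

\begin{remark}\label{rem:gap}
There is also a small gap instance for the basic semidefinite relaxation. Take the tuples $(Z_i,-Z_j,\pm Y_1,\dots,\pm Y_4)$ for all distinct $i,j\leq M$ and all signs, with equal weights. By~\eqref{eq:six}, every assignment has value at most $\frac38+\frac1{8(M-1)}$. Now give all $Z_i$ the same unit vector, give $Y_1,\dots,Y_4$ orthonormal vectors orthogonal to it, and set all biases to zero. In each constraint these moments agree with the uniform distribution on the eight accepted inputs with $z_1\neq z_2$. So the relaxation has value $1$, although $\SIX$ has no vanishing measure.
\end{remark}

\section{Approximation resistance of veto predicates}\label{sec:veto}
This section proves Theorems~\ref{thm:veto} and~\ref{thm:even}. We split the inputs of a predicate into a part $y$, which encodes a known hard problem, and a part $z$, which is fed from a large pool of variables that are all meant to be true.

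\begin{definition}\label{def:core}
Let $f(z,y)$ be a predicate with $z\in\pmo^m$ and $y\in\pmo^r$, and let $\cD$ be a distribution on $\pmo^m$ with rational probabilities. We say that $(f,\cD)$ has a \emph{hard core} if, for every $\eps>0$, given a distribution $\Phi$ on $r$-tuples of literals on distinct variables, it is $\NP$-hard to distinguish the following cases.
\begin{enumerate}[(i)]
\item Some assignment $x$ has $\E[f(s,y)]\geq1-\eps$, where $s\sim\cD$ and $y\sim\Phi(x)$ are independent.
\item Every assignment $x$ and every $z\in\pmo^m$ satisfy $\E_{y\sim\Phi(x)}[f(z,y)]\leq f(z,0)+\eps$.
\end{enumerate}
The core is \emph{perfect} if $1-\eps$ can be replaced by $1$ in (i).
\end{definition}

\begin{lemma}\label{lem:pool}
If $(f,\cD)$ has a hard core and $h_\cD(t)\leq\rho(f)$ for all $t\in[-1,1]$, then $f$ is approximation resistant. If the core is perfect, then $f$ is resistant on satisfiable instances.
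\end{lemma}

\begin{lemma}\label{lem:product}
Let $g$ be approximation resistant, and let $y=(y^{(1)},\dots,y^{(N)})$ consist of $N$ disjoint inputs to $g$. Suppose that for each $z$ the function $f(z,\cdot)$ is either zero or a (possibly empty) conjunction of some of the $g(y^{(i)})$, and that it is not zero for $z$ in the support of $\cD$. Then $(f,\cD)$ has a hard core. The core is perfect if $g$ is resistant on satisfiable instances.
\end{lemma}

We prove both lemmas in Section~\ref{sec:lemmas}, after giving their applications.

\subsection{A unit clause and fifteen 4-clauses}
\thmveto*
\begin{proof}
Let $z=(z_0,\dots,z_{15})$, and let $\cD$ be concentrated on $(1,-1,\dots,-1)$. Lemma~\ref{lem:product} with $g=\OR_3$ gives a perfect hard core. We have $\rho(\VETO)=\frac12\left(\frac{15}{16}\right)^{15}$ and
\[
h_\cD(t)=\frac{1+t}2\left(1-\frac{1+t}2\cdot\frac18\right)^{15}=\rho(\VETO)\,(1+t)\left(1-\frac t{15}\right)^{15}.
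\]
For $t\in[-1,1]$, the last sixteen factors are non-negative and have average $1$. By the AM--GM inequality their product is at most $1$. Lemma~\ref{lem:pool} now gives resistance on satisfiable instances.

For the algorithm, let $B_a$ be the weight of the constraints whose literal $z_0$ is $x_a$, minus the weight of those whose literal $z_0$ is $-x_a$. Put $B=\sum_a|B_a|$. Under an assignment $x$, the literal $z_0$ is true on weight $\frac12(1+\sum_aB_ax_a)$, and this is an upper bound on $\val_\Psi(x)$. Hence $\val_\Psi\leq\frac{1+B}2$. Giving each $x_a$ the sign opposite to $B_a$ yields value at most $\frac{1-B}2\leq1-\val_\Psi$.
\end{proof}

\begin{proposition}\label{prop:sketch}
In the sense of~\cite{CGSSV22}, $\VETO$ is sketching approximation resistant to space $o(\sqrt n)$. However, with $\rho=\rho(\VETO)$, a sketch of size $O(\log n)$ distinguishes instances with $\val_\Psi\geq1-\rho/4$ from instances in which every assignment has value at least $\rho/2$ and at most $3\rho/2$.
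\end{proposition}
\begin{proof}
We use the criterion of~\cite[Corollary~1.2]{CGSV22}, in the form stated in~\cite[Section~2.2]{CGSSV22}. It says that $f$ is sketching resistant if there are distributions $\cD_Y$ and $\cD_N$ with equal marginals such that $\cD_Y$ is supported on $f^{-1}(1)$ and $\E_{b\sim\cD_N}[f(tb)]\leq\rho(f)$ for all $t\in[-1,1]$. In both distributions fix $z=(1,-1,\dots,-1)$. In $\cD_Y$ let each triple $(y_{i,1},y_{i,2},y_{i,3})$ be uniform subject to having product $1$. In $\cD_N$ let $y$ be uniform. The required inequality is the bound on $h_\cD$ proved above.

In the first case of the second claim, $B\geq1-\rho/2$. In the second case $\frac{1-B}2\geq\rho/2$, so $B\leq1-\rho$. The $\ell_1$ norm $B$ can be estimated to any constant relative error by a sketch of size $O(\log n)$~\cite[Lemma~4.4]{CGSV22}.
\end{proof}

The next proposition replaces the unit clause by an arbitrary predicate.

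\begin{proposition}\label{prop:any}
Let $P$ be a satisfiable predicate on $\ell\geq1$ variables, and let $N=400\ell^2$. Then
\[
f=P(w)\wedge\bigwedge_{i=1}^N\left(z_i\vee y_{i,1}\vee y_{i,2}\vee y_{i,3}\right)
\]
is approximation resistant on satisfiable instances.
\end{proposition}
\begin{proof}
Fix $s\in P^{-1}(1)$. Let $w$ be uniform on $P^{-1}(1)$, and put $a=\E\langle s,w\rangle\in[-\ell,\ell]$. For $t\in[-1,1]$, Hoeffding's lemma gives
\[
\frac{P(ts)}{\rho(P)}=\E\prod_{j=1}^\ell(1+ts_jw_j)\leq\E\,e^{t\langle s,w\rangle}\leq\exp\left(at+\frac{\ell^2t^2}2\right).
\]
Since $|15a|\leq N-1$, there are $\lambda_1,\dots,\lambda_{N-1}\in\pmo$ and a rational $\lambda_N\in[-1,1]$ with $\sum_i\lambda_i=15a$. Let $\cD$ be the distribution on $(w,z)$ in which $w=s$ and the $z_i$ are independent with means $-\lambda_i$. Lemma~\ref{lem:product} gives a perfect hard core. Using $\ln(1-u)\leq-u-u^2/3$ for $|u|\leq1/15$, we get
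\[
\frac{h_\cD(t)}{\rho(f)}=\frac{P(ts)}{\rho(P)}\prod_{i=1}^N\left(1-\frac{\lambda_it}{15}\right)\leq\exp\left(\frac{\ell^2t^2}2-\frac{(N-1)t^2}{675}\right)\leq1.
\]
Lemma~\ref{lem:pool} completes the proof.
\end{proof}

\subsection{An even predicate}
\thmeven*
\begin{proof}
Write $\rho=\rho(\EVEN)=\frac12\left(\frac34\right)^3$. Let $\cD$ be concentrated on the point with $z_0=z_0'=1$ and $(z_i,z_i')=(1,-1)$ for $i=1,2,3$. Lemma~\ref{lem:product} with $g=\XOR_4$ gives a hard core. By the AM--GM inequality,
\[
h_\cD(t)=\frac{1+t^2}2\left(1-\frac{1+t^2}2\cdot\frac12\right)^3=\rho\,(1+t^2)\left(1-\frac{t^2}3\right)^3\leq\rho
\]
for $t\in[-1,1]$. So $\EVEN$ is resistant by Lemma~\ref{lem:pool}.

For the algorithms, write $\EVEN=\frac{1+z_0z_0'}2\cdot G(w)$, where $w$ lists the other $18$ inputs. Let $\eta=2^{-10}\rho$. If $\val_\Psi$ is close enough to $1$, then Theorem~\ref{thm:gw} finds $u\in\pmo^n$ under which $z_0=z_0'$ holds on weight at least $1-\eta$. As polynomials in $t$,
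\[
\val_\Psi(tu)=\E_{(z_0,z_0',w)\sim\Psi(u)}\left[\frac{1+t^2z_0z_0'}2\cdot G(tw)\right].
\]
Evaluate this at the imaginary unit $t=\mathrm{i}$. Each constraint with $z_0=z_0'$ contributes zero. Each other constraint contributes at most $\sum_T|\widehat G(T)|\leq2^9$ in absolute value, by Cauchy--Schwarz and Parseval. Therefore
\[
\Big|\rho+\sum_{d=1}^{20}\mathrm{i}^d\,\val_\Psi^{=d}(u)\Big|\leq2^9\eta=\frac\rho2.
\]
So $|\val_\Psi^{=d}(u)|\geq\rho/40$ for some $d\geq1$, and Lemma~\ref{lem:coef} gives weak approximability.

If $\Psi$ is partite, keep $u$ on the layers of $z_0$ and $z_0'$, and assign the other layers uniformly. The expected value is at least $(1-\eta)\rho(G)=2(1-\eta)\rho\geq\frac32\rho$. The method of conditional expectations finds an assignment that does at least as well.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:pool} and Lemma~\ref{lem:product}}\label{sec:lemmas}
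\begin{proof}[Proof of Lemma~\ref{lem:pool}]
Fix $\eps\in(0,1)$, and let $\Phi$ be as in Definition~\ref{def:core}. Add new variables $Z_1,\dots,Z_M$, where $M=\lceil m^2/\eps\rceil$. To sample a tuple of $\Psi$, independently draw $s\sim\cD$, a uniform sequence of distinct indices $i_1,\dots,i_m\leq M$, and a tuple $(L_1,\dots,L_r)\sim\Phi$. Output
\[
(s_1Z_{i_1},\dots,s_mZ_{i_m},L_1,\dots,L_r).
\]
In case (i), set every $Z_i$ to $1$. This gives $\val_\Psi\geq1-\eps$, and it gives $\val_\Psi=1$ if the core is perfect.

In case (ii), fix an assignment, and let $t\in[-1,1]$ be the average of the $Z_i$. The values $z$ of the first $m$ literals are independent of the values $y$ of the last $r$. So the assignment has value at most $\E_z[f(z,0)]+\eps$. Drawing the indices with replacement changes their distribution by at most $m^2/M\leq\eps$ in total variation. After this change, and given $s$, the bits $z_j$ are independent with means $ts_j$. Hence the value is at most $h_\cD(t)+2\eps\leq\rho(f)+2\eps$.
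\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $\Phi_0$ be an instance of $g$. Make $N$ copies of it on disjoint sets of variables, and let $\Phi$ concatenate independent samples from the copies.

If $\val_{\Phi_0}\geq1-\eps$, then some assignment satisfies all $N$ sampled constraints with probability at least $1-N\eps$. When it does, $f(s,y)=1$ for every $s$ in the support of $\cD$. If $\val_{\Phi_0}=1$, this probability is $1$.

If $\val_{\Phi_0}\leq\rho(g)+\eps$, then under any assignment a conjunction of $j$ of the sampled constraints holds with probability at most $\min\{1,\rho(g)+\eps\}^j\leq\rho(g)^j+N\eps$. When $f(z,\cdot)$ is such a conjunction, $f(z,0)=\rho(g)^j$. Replacing $\eps$ by $\eps/N$ finishes the proof.
\end{proof}

\section{Noise polynomials of symmetric predicates}\label{sec:sym}
This section proves Theorem~\ref{thm:sym}. Fix an odd $k\geq33$, and let $f=\SYM_k$. Let $S_\ell$ denote the sum of $\ell$ independent uniform signs. For odd $\ell$ with $7\leq\ell\leq k$, put
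\[
\rho_\ell=\Pr\left[S_\ell=-1\text{ or }7\leq S_\ell\leq k-2\right],
\]
so that $\rho_k=\rho(f)$. We will write the noise polynomial as an average of these numbers and then use the following comparison, which is proved in Section~\ref{sec:binom}.

\begin{lemma}\label{lem:binom}
We have $\rho_\ell\leq\rho_k$ for all odd $\ell$ with $7\leq\ell\leq k$. Moreover, $\widehat f(\{1\})>0$ and $\widehat f(\{1,2\})>0$.
\end{lemma}

\thmsym*
\begin{proof}
Split the input as $(z,y)$, with $z\in\pmo^{k-7}$ and $y\in\pmo^7$. Let $\cD$ be concentrated on $s=(1,-1,1,-1,\dots,1,-1)$.

\paragraph{The hard core.} Take a partite instance from Theorem~\ref{thm:chan}. Let $\Phi$ sample one of its tuples and multiply it coordinatewise by a uniform element of $H$. This does not change the value of any assignment.

The coordinates of an element of $H$ sum to $(1+a)(1+b)(1+c)-1\in\{-1,7\}$, and those of $s$ sum to $0$. So $f(s,y)=1$ for all $y\in H$. Hence $\val_\Phi\geq1-\eps$ gives case (i) of Definition~\ref{def:core}.

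Suppose instead that $\val_\Phi\leq\frac1{16}+\eps$, and fix an assignment $x$. For $e\in\pmo^7$, negating the layers $i$ with $e_i=-1$ gives an assignment whose value is the probability of the coset $eH$ under $\Phi(x)$. So each coset has probability at most $\frac1{16}+\eps$. The distribution $\Phi(x)$ is uniform within each coset, so each point has probability at most $2^{-7}+\eps/8$. This gives case (ii) with error $16\eps$. Thus $(f,\cD)$ has a hard core.

\paragraph{The noise polynomial.} Two independent bits with means $t$ and $-t$ have sum $2$ with probability $(1-t^2)/4$, and sum $-2$ with the same probability. So their sum has the same distribution as a variable that is $0$ with probability $t^2$ and a copy of $S_2$ otherwise. Apply this to each of the $(k-7)/2$ pairs in $z$. Then the sum of all $k$ inputs is distributed as $S_{k-2J}$, where $J$ is binomial with $(k-7)/2$ trials and success probability $t^2$. By Lemma~\ref{lem:binom},
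\[
h_\cD(t)=\E[\rho_{k-2J}]\leq\rho_k=\rho(f).
\]
So $f$ is approximation resistant by Lemma~\ref{lem:pool}.

\paragraph{The certificate.} Every accepted input has $-1\leq S\leq k-2$. Since $2\sum_{i<j}x_ix_j=S^2-k$, such an input satisfies
\[
(k-3)\sum_ix_i-2\sum_{i<j}x_ix_j=(S+1)(k-2-S)+2\geq2.
\]
By symmetry, $f^{=1}=\widehat f(\{1\})\sum_ix_i$ and $f^{=2}=\widehat f(\{1,2\})\sum_{i<j}x_ix_j$. Both coefficients are non-zero by Lemma~\ref{lem:binom}. Hence Lemma~\ref{lem:cert} applies, and it gives the remaining two claims.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:binom}}\label{sec:binom}
\begin{proof}
For odd $\ell\geq7$, let
\[
q_\ell=\Pr\left[S_\ell\in\{3,5\}\right]=2^{-\ell}\binom{\ell+1}{(\ell+5)/2}.
\]
Since $\Pr[S_\ell=-1]=\Pr[S_\ell=1]$ and $\Pr[S_\ell\geq1]=\frac12$, we have
\begin{equation}\label{eq:rho}
\rho_\ell=\tfrac12-q_\ell\quad\text{for }\ell\leq k-2,\qquad\rho_k=\tfrac12-q_k-2^{-k}.
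\end{equation}
The formula for $q_\ell$ gives
\begin{equation}\label{eq:ratio}
\frac{q_{\ell+2}}{q_\ell}=\frac{(\ell+2)(\ell+3)}{(\ell-1)(\ell+7)}=1-\frac{\ell-13}{(\ell-1)(\ell+7)}.
\end{equation}
So $q_7<q_9<q_{11}<q_{13}=q_{15}$, and the sequence strictly decreases after that. Also
\[
2^{33}q_{33}=\binom{34}{19}=1855967520<1879048192=2^{33}q_7.
\]
Since $k\geq33$, it follows that $q_\ell>q_k$ for all odd $\ell$ with $7\leq\ell\leq k-2$. Both sides are integer multiples of $2^{-k}$, so $q_\ell\geq q_k+2^{-k}$. By~\eqref{eq:rho}, this says that $\rho_\ell\leq\rho_k$.

For the coefficient of degree $2$, conditioning on $x_1\neq x_2$ gives
\[
\widehat f(\{1,2\})=\E[f]-\E[f\mid x_1\neq x_2]=\rho_k-\rho_{k-2}=q_{k-2}-q_k-2^{-k}.
\]
We have $2^kq_{k-2}=4\binom{k-1}{(k+3)/2}\geq4\binom{k-1}2$. Together with~\eqref{eq:ratio}, this gives
\[
2^k(q_{k-2}-q_k)\geq\frac{2(k-1)(k-2)(k-15)}{(k-3)(k+5)}>1.
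\]
Hence $\widehat f(\{1,2\})>0$.

For the coefficient of degree $1$, the only negative sum that $f$ accepts is $-1$. Therefore
\[
k\,\widehat f(\{1\})=\E[f\cdot S]\geq7\Pr[S_k=7]-\Pr[S_k=1].
\]
The right side is positive because
\[
\frac{\Pr[S_k=7]}{\Pr[S_k=1]}=\frac{(k-1)(k-3)(k-5)}{(k+3)(k+5)(k+7)}\geq\left(\frac{28}{40}\right)^3>\frac17.\qedhere
\]
\end{proof}

\begin{thebibliography}{CGSSV22}

\bibitem[AH13]{AH13}
Per Austrin and Johan H{\aa}stad.
\newblock On the usefulness of predicates.
\newblock {\em ACM Transactions on Computation Theory}, 5(1), 2013.

\bibitem[AK13]{AK13}
Per Austrin and Subhash Khot.
\newblock A characterization of approximation resistance for even $k$-partite CSPs.
\newblock In {\em ITCS 2013}, pages 187--196. arXiv:1301.2731.

\bibitem[AM09]{AM09}
Per Austrin and Elchanan Mossel.
\newblock Approximation resistant predicates from pairwise independence.
\newblock {\em Computational Complexity}, 18(2):249--271, 2009.

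\bibitem[AN06]{AN06}
Noga Alon and Assaf Naor.
\newblock Approximating the cut-norm via Grothendieck's inequality.
\newblock {\em SIAM Journal on Computing}, 35(4):787--803, 2006.

\bibitem[CGSSV22]{CGSSV22}
Chi-Ning Chou, Alexander Golovnev, Amirbehshad Shahrasbi, Madhu Sudan, and Santhoshini Velusamy.
\newblock Sketching approximability of (weak) monarchy predicates.
\newblock In {\em APPROX 2022}.

\bibitem[CGSV22]{CGSV22}
Chi-Ning Chou, Alexander Golovnev, Madhu Sudan, and Santhoshini Velusamy.
\newblock Approximability of all Boolean CSPs with linear sketches.
\newblock arXiv:2102.12351v8, 2022.

\bibitem[Cha16]{Cha16}
Siu On Chan.
\newblock Approximation resistance from pairwise-independent subgroups.
\newblock {\em Journal of the ACM}, 63(3), 2016.

\bibitem[GL17]{GL17}
Venkatesan Guruswami and Euiwoong Lee.
\newblock Towards a characterization of approximation resistance for symmetric CSPs.
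\newblock {\em Theory of Computing}, 13(3):1--24, 2017.

\bibitem[GW95]{GW95}
Michel Goemans and David Williamson.
\newblock Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming.
\newblock {\em Journal of the ACM}, 42(6):1115--1145, 1995.

\bibitem[Has05]{Has05}
Gustav Hast.
\newblock {\em Beating a random assignment: Approximating constraint satisfaction problems}.
\newblock PhD thesis, KTH, 2005.

\bibitem[H{\aa}s01]{Has01}
Johan H{\aa}stad.
\newblock Some optimal inapproximability results.
\newblock {\em Journal of the ACM}, 48(4):798--859, 2001.

\bibitem[HP20]{HP20}
Neng Huang and Aaron Potechin.
\newblock On the approximability of presidential type predicates.
\newblock In {\em APPROX 2020}, pages 58:1--58:20.

\bibitem[KTW13]{KTW13}
Subhash Khot, Madhur Tulsiani, and Pratik Worah.
\newblock A characterization of approximation resistance.
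\newblock arXiv:1305.5500, 2013.

\bibitem[KTW14]{KTW14}
Subhash Khot, Madhur Tulsiani, and Pratik Worah.
\newblock A characterization of strong approximation resistance.
\newblock In {\em STOC 2014}. Also ECCC TR13-075.

\bibitem[MR99]{MR99}
Sanjeev Mahajan and H.~Ramesh.
\newblock Derandomizing approximation algorithms based on semidefinite programming.
\newblock {\em SIAM Journal on Computing}, 28(5):1641--1663, 1999.

\bibitem[Pot19]{Pot19}
Aaron Potechin.
\newblock On the approximation resistance of balanced linear threshold functions.
\newblock In {\em STOC 2019}, pages 430--441.

\bibitem[Rag08]{Rag08}
Prasad Raghavendra.
\newblock Optimal algorithms and inapproximability results for every CSP?
\newblock In {\em STOC 2008}, pages 245--254.

\bibitem[ST16]{ST16}
Ridwan Syed and Madhur Tulsiani.
\newblock Proving weak approximability without algorithms.
\newblock In {\em APPROX 2016}.

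\bibitem[Zwi98]{Zwi98}
Uri Zwick.
\newblock Approximation algorithms for constraint satisfaction problems involving at most three variables per constraint.
\newblock In {\em SODA 1998}, pages 201--210.

\end{thebibliography}
\end{document}
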